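\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\Rs{R_{\mathrm{st}}}
\def\noi{\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{Limits of Schatten approximants and strict spectral approximation of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

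\begin{document}
\maketitle

\begin{abstract}
Zi\k{e}tak conjectured that the best approximation to a matrix from a subspace in the Schatten $p$-norm tends to the strict spectral approximant as $p\to\infty$. We show that the limit always exists, but that the conjecture is false. We determine exactly the dimensions, and exactly the singular values of the strict residual, for which it always holds. Under a regularity condition, the true limit minimizes an explicit convex function, and any spectral approximant can occur as the limit. We also show that the best positive approximants of a $3\times3$ matrix need not tend to the $C_p$-minimal positive approximant of Rogers and Ward.
\end{abstract}

\section{Introduction}

In 1913, P\'olya \cite{P13} proposed to compute best uniform approximations as limits of best $L^p$ approximations. For a subspace of $\R^n$, the best uniform approximation of a vector is in general not unique. Rice \cite{R62} singled out one of them, the \textit{strict approximation}, which makes the largest error as small as possible, then the second largest, and so on. Descloux \cite{D63} proved that P\'olya's method converges precisely to this element.

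For matrices, singular values take the place of the errors. Let $A$ be an $m\times n$ matrix, and let $\cC$ be a nonempty closed convex set of matrices of the same size. We call the elements of $A-\cC$ \textit{residuals}, and those of least operator norm \textit{spectral residuals}. For $1<p<\infty$ there is a unique residual $R_p$ of least Schatten $p$-norm. There is also a unique residual $\Rs$ whose vector of singular values is least in the lexicographic order \cite{Z95}. The matrix $A-\Rs$ is the \textit{strict spectral approximant} of $A$. Zi\k{e}tak \cite{Z17} conjectured that the theorem of Descloux extends to matrices, that is,
\begin{equation}\label{Z}
\lim_{p\to\infty}R_p=\Rs \tag{Z}
\end{equation}
whenever $\cC$ is a subspace. The conjecture is plausible because every fixed residual $R\neq\Rs$ satisfies $\|\Rs\|_p<\|R\|_p$ for all large $p$. The purpose of this paper is to settle it.

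Part of our argument resembles the method used by Antezana and Chiumiento \cite{AC} to find all the partial isometries of a given rank closest to a matrix. They bound the distance from below by the Lidskii--Mirsky--Wielandt theorem, and use that equality forces a simultaneous singular value decomposition. A similar principle describes the residuals which tie with $\Rs$ in their first singular values. The matrices $R_p$ only approach such a tie, so we must also measure the cost of a small departure from equality. This cost depends on the smaller singular values, and it may outweigh their direct contribution to the Schatten norm.

\subsection{Main results}

The results on subspaces hold over both the real and the complex numbers. We prove the following.
\begin{itemize}
\item The limit $R_\infty=\lim R_p$ exists for every subspace (Theorem \ref{exist}).
\item The conjecture is false (Example \ref{main exa}). There is a counterexample with a subspace of dimension $d$ if and only if $\min\{m,n\}\geq3$ and $2\leq d\leq mn-2$ (Theorem \ref{dims}).
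\item A system of quadratic inequalities characterizes the singular values of $\Rs$ which guarantee \eqref{Z} (Theorem \ref{sing}).
\item For regular problems, $R_\infty$ minimizes an explicit convex function on the spectral residuals. No rule that depends only on the set of spectral residuals can predict the limit (Theorem \ref{limit} and Corollary \ref{univ}).
\item For the cone of positive semidefinite complex $n\times n$ matrices, \eqref{Z} holds for every $A$ if and only if $n\leq2$ (Theorem \ref{pos}).
\end{itemize}

\subsection{Earlier related results}

The approximation of an operator by positive operators goes back to Halmos \cite{H72}. For this problem, Rogers and Ward \cite{RW81} constructed the lexicographically best approximant of a matrix, which they called $C_p$-minimal. Zi\k{e}tak \cite{Z95} introduced strict spectral approximants in general. Her survey \cite{Z17} states the conjecture, describes the part common to all the spectral residuals, and outlines an attempt at a proof. The most recent work that we know is by Grover and Gupta \cite{GG26}, who study the conjecture through the Ky Fan $p$-$k$ norms and prove it in special cases. We include the elementary facts on the first two singular values, and hence the case $\min\{m,n\}\leq 2$, for completeness, and claim no novelty for them. The limit as $p\to1$ was identified by Legg and Ward \cite{LW85}.

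Two known phenomena are related to our counterexamples. The theorem of Descloux does not extend to arbitrary convex subsets of $\R^n$ \cite{EH89}. Also, the central path of a semidefinite program converges, but not always to the point that linear programming would suggest \cite{HKR02}. We borrow two techniques from optimization: the use of o-minimality to prove that a path converges \cite{GP02}, and the selection of a minimizer by the second term of an asymptotic expansion \cite{AB93}.

\bigskip

Section \ref{prel} collects the background. The results on subspaces are stated in Section \ref{subsp}, and the one on positive approximants in Section \ref{sec pos}. Section \ref{proofs} contains the proofs of the theorems.

\section{Preliminaries and notation}\label{prel}

Let $\F$ be $\R$ or $\C$, let $\cM_{m,n}$ be the space of $m\times n$ matrices over $\F$, and put $q=\min\{m,n\}$. Subspaces and dimensions are taken over $\F$. We write $e_i$ for the standard basis vectors and $E_{ij}$ for the matrix units. For a square matrix, $\re T=(T+T^*)/2$ and $\im T=(T-T^*)/2i$. The singular values of $R$ are $s_1(R)\geq\dots\geq s_q(R)$. They form the vector $s(R)$, and $\|R\|=s_1(R)$. Throughout the paper,
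$$\sigma_j=s_j(\Rs).$$

\medskip
\noi\textbf{Schatten norms.} For $1<p<\infty$, the function $\|R\|_p^p=\sum_j s_j(R)^p$ is strictly convex and differentiable. If $R=\sum_j s_j(R)v_jw_j^*$ is a singular value decomposition (SVD), the derivative in the direction $M$ is
$$p\re\tr(\Gamma_p(R)^*M),\qquad\text{where}\quad \Gamma_p(R)=\sum_j s_j(R)^{p-1}v_jw_j^*.$$
Thus, for a subspace $\cS$, a residual $R$ equals $R_p$ if and only if $\Gamma_p(R)$ is orthogonal to $\cS$. By uniqueness, $R_p$ is real when the set of residuals is invariant under complex conjugation. We also have
\begin{equation}\label{bound}
\sigma_1\leq\|R_p\|\leq\|R_p\|_p\leq\|\Rs\|_p\leq q^{1/p}\sigma_1 .
\end{equation}

\medskip
\noi\textbf{The Lidskii--Mirsky--Wielandt theorem and its equality case.} For $F,G\in\cM_{m,n}$, the vector $|s(F)-s(G)|$ is submajorized by $s(F-G)$, see \cite{M60}. In particular,
\begin{equation}\label{mirsky}
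|s_j(F)-s_j(G)|\leq\|F-G\|,\qquad j=1,\dots,q.
\end{equation}
It is shown in \cite[Section 5.2]{AC} that equality in the submajorization forces $F$ and $G$ to be simultaneously diagonal. We need a version for $F=R+\Rs$ and $G=\Rs$, in which equality is known only for the first $l$ singular values. It is essentially contained in \cite{Z95,Z17}.

\begin{lem}\label{equality}
Let $R$ be a residual with $s_j(R)\leq\sigma_j$ for $j\leq l$. Then equality holds for these $j$, and there are unitary matrices $V,W$ such that
$$V^*\Rs W=\Sigma_l\oplus Z_0,\qquad V^*RW=\Sigma_l\oplus Z,\qquad \Sigma_l=\diag(\sigma_1,\dots,\sigma_l).$$
In particular, $R=\Rs$ if $l=q$.
\end{lem}

\begin{proof}
The equalities follow from lexicographic minimality. Suppose that the decomposition has been obtained with $j-1<l$ in place of $l$. Then $\|Z\|=\|Z_0\|=\sigma_j$. Since $(R+\Rs)/2$ is a residual, minimality gives $\|Z+Z_0\|=2\sigma_j$. Take unit vectors $v,w$ with $\langle(Z+Z_0)w,v\rangle=2\sigma_j$. Then $Zw=Z_0w=\sigma_jv$ and $Z^*v=Z_0^*v=\sigma_jw$, so one more diagonal entry splits off from both matrices.
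\end{proof}

\begin{rem}\label{face}
Suppose that $\sigma_1=\dots=\sigma_k=1>\sigma_{k+1}$. Choose orthonormal bases in which $\Rs=I_k\oplus Z_0$, so that $\|Z_0\|<1$. By Lemma \ref{equality}, the spectral residuals are the matrices $I_k\oplus Z$, where $Z$ ranges over a compact convex set $\cZ$ of contractions. Their common part $I_k\oplus0$ is the partial isometry of rank $k$ closest to $\Rs$, as described in \cite{AC}.
\end{rem}

\medskip
\noi\textbf{Definable functions.} A subset of $\R^N$ is \textit{definable} if it is described by a first order formula built from real constants, sums, products, inequalities and the exponential function. A function is definable if its graph is. By Wilkie's theorem \cite{W96}, these sets form an o-minimal structure. We use one consequence, which follows from the monotonicity theorem \cite[Chapter 3]{vdD}: \textit{every definable function $(1,\infty)\to\R$ is monotone on some half-line $(p_0,\infty)$.}

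\section{Approximation from subspaces}\label{subsp}

We begin with the part of the conjecture which is true. The hypothesis below covers subspaces and the positive semidefinite cone.

\begin{teo}[Existence of the limit]\label{exist}
Let $\cC\subseteq\cM_{m,n}$ be nonempty, closed, convex and semialgebraic, and let $A\in\cM_{m,n}$. Then $R_\infty=\lim_{p\to\infty}R_p$ exists, and $s_j(R_\infty)=\sigma_j$ for $j\leq\min\{2,q\}$. In particular, \eqref{Z} holds if $q\leq2$.
\end{teo}

The third singular value may already be wrong.

\begin{exa}\label{main exa}
Fix $0<a\leq1$, and let
$$A=\diag(1,a,0),\qquad \cS=\spn\{E_{33},\ E_{13}+E_{31}-2E_{22}\}.$$
The residuals are
$$R(t,z)=\begin{bmatrix}1&0&t\\0&a-2t&0\\t&0&z\end{bmatrix},\qquad t,z\in\F.$$
The first column shows that $\|R(t,z)\|^2\geq1+|t|^2$. Hence $\Rs=A$. Write $R_p=R(t_p,z_p)$. The numbers $t_p,z_p$ are real, and $t_p\to0$ by \eqref{bound}.

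Since $R_p$ is real symmetric, $\Gamma=\Gamma_p(R_p)$ equals $\varphi(R_p)$, where $\varphi(x)=\sgn(x)|x|^{p-1}$. Orthogonality to $\cS$ says that $\Gamma_{33}=0$ and $\Gamma_{13}=\Gamma_{22}$. The function $\varphi$ is multiplicative, so the determinant of the block with indices $1,3$ gives
$$\varphi(z_p-t_p^2)=\Gamma_{11}\Gamma_{33}-\Gamma_{13}^2=-\Gamma_{22}^2=\varphi\big(-(a-2t_p)^2\big).$$
Therefore $z_p=t_p^2-(a-2t_p)^2$ for every $p$, and
$$R_\infty=\diag(1,a,-a^2)\neq\diag(1,a,0)=\Rs .$$
For $a=1$ the limit is unitary. It is then a worst spectral residual for every unitarily invariant norm.
\end{exa}

Neither the size of the matrices nor the dimension of the subspace can be reduced in this example.

\begin{teo}[Dimensions]\label{dims}
Let $0\leq d\leq mn$. The following statements are equivalent:
\begin{enumerate}
\item[i)] \eqref{Z} holds for every $A\in\cM_{m,n}$ and every subspace of dimension $d$;
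\item[ii)] $q\leq2$, or $d\leq1$, or $d\geq mn-1$.
\end{enumerate}
\end{teo}

Next we fix the singular values of the strict residual, and let the subspace be arbitrary.

\begin{teo}[Singular values]\label{sing}
Let $q\geq2$ and $\sigma_1\geq\dots\geq\sigma_q\geq0$. Put $r=q-1$ if $m=n$ and $\sigma_q>0$, and put $r=q$ otherwise. The following statements are equivalent:
\begin{enumerate}
\item[i)] \eqref{Z} holds for every $A\in\cM_{m,n}$ and every subspace for which $s(\Rs)=(\sigma_1,\dots,\sigma_q)$;
\item[ii)] $\sigma_{j+1}^2\leq\sigma_j\,\sigma_r$ for $1\leq j\leq r-2$.
\end{enumerate}
If ii) fails, there is a counterexample with a subspace of dimension two.
\end{teo}

Condition ii) fails whenever $\sigma_1=\sigma_2>\sigma_r$. We now locate the limit in a large class of such problems. Let $\cS$ be a subspace, and keep the normalization and the bases of Remark \ref{face}. Write each $M\in\cS$ in blocks $M_{11},M_{12},M_{21},M_{22}$, where $M_{11}$ is $k\times k$. We call the problem \textit{regular} if the real vector space
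$$\cL=\{\re M_{11}:M\in\cS\}$$
contains no nonzero positive semidefinite matrix. In that case, by compactness, there is $c>0$ with $\lambda_{\max}(H)\geq c\|H\|$ for all $H\in\cL$. The strictly convex function $\tr e^H$ therefore has a unique minimizer $L$ on $\cL$, and
\begin{equation}\label{orth}
\tr(e^LH)=0,\qquad H\in\cL .
\end{equation}
For $Z\in\cZ$ and $M\in\cS$, put $N=M_{12}+M_{21}^*Z$ and
$$\mathcal E(Z,M)=\tr\Big(e^L\big(M_{11}^*M_{11}+M_{21}^*M_{21}+N(I-Z^*Z)^\dagger N^*\big)\Big).$$
Here $\dagger$ is the Moore--Penrose inverse, and we set $\mathcal E(Z,M)=\infty$ if $\ran N^*$ is not contained in $\ran(I-Z^*Z)$.

\begin{teo}[Location of the limit]\label{limit}
If the problem is regular, then $R_\infty=I_k\oplus Z_\infty$, where $Z_\infty$ minimizes on $\cZ$ the convex function
$$\psi(Z)=\inf\{\mathcal E(Z,M):M\in\cS,\ \re M_{11}=L\}.$$
\end{teo}

\begin{rem}
The theorem determines $R_\infty$ when $\psi$ has a unique minimizer. We do not have a formula for the limit in every case. For instance, $\psi$ is constant if $L=0$, or if the blocks $M_{12}$ and $M_{21}$ vanish on $\cS$. The latter happens when $A$ and $\cS$ are diagonal, which is the setting of Descloux.
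\end{rem}

The next result shows that the limit can be moved at will, without changing the set of spectral residuals or the strict residual.

\begin{cor}\label{univ}
Let $\cA$ be an affine subspace of $\cM_{m,n}$ which contains a matrix of norm less than one, and let $Z_*\in\cA$ be any contraction. There are a matrix and a subspace in $\cM_{2m+1,m+n+1}$ whose spectral residuals are
$$\{I_{m+1}\oplus Z: Z\in\cA,\ \|Z\|\leq1\},$$
and for which $R_\infty=I_{m+1}\oplus Z_*$.
\end{cor}

\begin{proof}
Take as residuals the affine space of the matrices
$$\begin{bmatrix}(1+z)I_m&0&-zZ_*\\0&1-(m+1)z&0\\zI_m&0&Z\end{bmatrix},\qquad z\in\F,\ Z\in\cA.$$
If such a matrix is a contraction, then $|1+z|\leq1$ and $|1-(m+1)z|\leq1$, so $z=0$. This gives the spectral residuals, and $k=m+1$. The space $\cL$ is spanned by $H=I_m\oplus(-m-1)$, so the problem is regular. Since $\tr H<0$, we have $L=\tau H$ with $\tau>0$.

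A direction $M$ with parameter $z$ satisfies $\re M_{11}=L$ exactly when $\re z=\tau$. As $(I-Z^*Z)^\dagger\geq I$ on $\ran(I-Z^*Z)$, there is a constant $\kappa>0$ such that
$$\mathcal E(Z,M)\geq\kappa|z|^2+e^\tau\|\bar zZ-zZ_*\|_2^2,$$
with equality when the last term vanishes. Hence $\psi\geq\kappa\tau^2$, and this value is taken only at $Z_*$.
\end{proof}

\section{Approximation by positive matrices}\label{sec pos}

Now let $\F=\C$, $m=n$, and let $\cC$ be the cone of positive semidefinite matrices. Rogers and Ward \cite{RW81} proved that every $A$ has a positive approximant $P$ with the following property: for each positive semidefinite $Q\neq P$, we have $\|A-P\|_p<\|A-Q\|_p$ for all large finite $p$. This \textit{$C_p$-minimal positive approximant} is $A-\Rs$. By Theorem \ref{exist}, the best positive approximants in the Schatten norms converge. Their limit can be a different matrix.

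\begin{teo}\label{pos}
The best positive approximants in the Schatten $p$-norms converge to the $C_p$-minimal positive approximant for every $A\in\cM_{n,n}$ if and only if $n\leq2$. For $n=3$, the matrix
$$A=\begin{bmatrix}-1+i&i&0\\i&-i&1\\0&1&2\end{bmatrix}\quad\text{has the $C_p$-minimal approximant}\quad P_0=\begin{bmatrix}0&0&0\\0&1&1\\0&1&2\end{bmatrix},$$
and $A-R_\infty\neq P_0$.
\end{teo}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{exist}}

Singular values are semialgebraic functions of the real and imaginary parts of the entries. The function $(x,p)\mapsto x^p$ is definable on $[0,\infty)\times(1,\infty)$. So the condition ``$R$ is a residual, and $\|R\|_p^p\leq\|R'\|_p^p$ for every residual $R'$'' shows that $p\mapsto R_p$ is definable. Each of its real coordinates is eventually monotone, and is bounded by \eqref{bound}. Hence $R_\infty$ exists, and \eqref{bound} gives $s_1(R_\infty)=\sigma_1$.

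Let $q\geq2$. From $s_1(R_p)\geq\sigma_1$ and $\|R_p\|_p\leq\|\Rs\|_p$ we get $s_2(R_p)^p\leq(q-1)\sigma_2^p$. Thus $s_2(R_\infty)\leq\sigma_2$, and Lemma \ref{equality} finishes the proof.

\subsection{Proof of Theorem \ref{dims}}

Assume ii). The cases $d=0$ and $d=mn$ are trivial, and the case $q\leq2$ is in Theorem \ref{exist}.

Let $d=1$, and suppose that $R_\infty\neq\Rs$. Let $l+1$ be the first index at which their singular values differ. By Lemma \ref{equality}, in suitable bases $\Rs=\Sigma_l\oplus Z_0$ and $R_\infty=\Sigma_l\oplus Z_\infty$, with $\|Z_\infty\|>\|Z_0\|$. The subspace is spanned by $R_\infty-\Rs$, so $R_p=\Sigma_l\oplus Z_p$ for every $p$. Then $\|Z_p\|\leq\|Z_p\|_p\leq\|Z_0\|_p$. In the limit $\|Z_\infty\|\leq\|Z_0\|$, a contradiction.

Let $d=mn-1$. The residuals are the solutions of $\tr(G^*R)=c$ for some $G\neq0$ and $c\geq0$. Write $G=\sum_{j\leq h}g_jv_jw_j^*$, where $h=\rank G$ and $g_j=s_j(G)$. The orthogonality condition gives
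$$R_p=\frac{c}{\sum_j g_j^{p/(p-1)}}\sum_{j\leq h}g_j^{1/(p-1)}v_jw_j^*\ \longrightarrow\ \rho\sum_{j\leq h}v_jw_j^*,\qquad\rho=\frac{c}{\sum_j g_j}.$$
If a residual $R$ has $\|R\|\leq\rho$, the equation $\sum_j g_j\langle Rw_j,v_j\rangle=\rho\sum_j g_j$ forces $Rw_j=\rho v_j$ for $j\leq h$. Hence $s(R)\geq s(R_\infty)$ entrywise, and $R_\infty=\Rs$.

Now suppose that $q\geq3$ and $2\leq d\leq mn-2$. Pad the matrices of Example \ref{main exa} with zeros. The subspace $\cS$ of that example is contained in
$$\cS'=\{E_{11},\ E_{22}+E_{13}+E_{31}\}^\perp,$$
which has codimension two. We saw that $\Gamma_p(R_p)$ is a linear combination of $E_{11}$ and $E_{22}+E_{13}+E_{31}$. So $R_p$ is still the minimizer for $\cS'$. Every element of $A-\cS'$ has $(1,1)$ entry $1$. If it is a contraction, the other entries of its first row and column vanish, so its $(2,2)$ entry is $a$. Its singular values then dominate $(1,a,0,\dots,0)$, and $A$ is still the strict residual. Thus every subspace between $\cS$ and $\cS'$ is a counterexample, and one of them has dimension $d$.

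\subsection{Proof of Theorem \ref{sing}}

There are three steps. The first is a quantitative form of Lemma \ref{equality}. The second uses it to reduce the implication ii)$\Rightarrow$i) to an inequality between numbers. The third constructs the counterexamples.

\bigskip
\noi\textit{Step 1.} Let $\cS$ be the subspace, and fix an SVD $\Rs=\sum_j\sigma_jv_jw_j^*$. Put
$$\cS_0=\cS,\qquad\cS_j=\{M\in\cS_{j-1}:Mw_j=0,\ M^*v_j=0\}.$$
For a residual $R$, let $d_j(R)$ be the distance from $R-\Rs$ to $\cS_j$ in the operator norm. Note that $d_0(R)=0$.

\begin{lem}\label{growth}
Suppose that $\sigma_1>\dots>\sigma_l>\sigma_{l+1}$. On every bounded set of residuals there are constants $c,C>0$ such that
$$s_j(R)\geq\sigma_j+c\,d_j(R)^2-C\,d_{j-1}(R),\qquad j=1,\dots,l.$$
\end{lem}

\begin{proof}
First let $R=\Rs+M$ with $M\in\cS_{j-1}$. In the bases of the SVD, $R=\Sigma_{j-1}\oplus Z$. For small real $t$, the first $j-1$ singular values of $\Rs+tM$ are constant. The $j$-th is simple and positive, and its derivative at $t=0$ is $\re\langle Mw_j,v_j\rangle$. By lexicographic minimality this derivative is zero. Evaluating $R$ at $w_j$ and $R^*$ at $v_j$, we obtain
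$$\|Z\|^2\geq\sigma_j^2+\max\{\|Mw_j\|,\|M^*v_j\|\}^2 .$$
The maximum is a seminorm on $\cS_{j-1}$ with kernel $\cS_j$, so it dominates a positive multiple of $d_j(R)$. Moreover, $s_j(R)\geq\min\{\sigma_{j-1},\|Z\|\}$, where $\sigma_0=\infty$. Hence $s_j(R)\geq\sigma_j+c\,d_j(R)^2$ on bounded subsets of $\Rs+\cS_{j-1}$.

For a general $R$, choose $R'\in\Rs+\cS_{j-1}$ with $\|R-R'\|=d_{j-1}(R)$. The result follows from the estimate for $R'$, inequality \eqref{mirsky}, and the fact that $d_j^2$ is Lipschitz on bounded sets.
\end{proof}

\bigskip
\noi\textit{Step 2.} Assume ii), and let $l\leq r-1$ be the number of indices with $\sigma_j>\sigma_r$. By ii), no value larger than $\sigma_r$ is repeated. So
$$\sigma_1>\dots>\sigma_l>\sigma_{l+1}=\dots=\sigma_r .$$
We claim that $s_j(R_\infty)\leq\sigma_j$ for $j\leq r$. This is clear if $l=0$, so let $l\geq1$ and write $d_j=d_j(R_p)$. By Lemma \ref{growth} and the convexity of $x^p$,
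$$s_j(R_p)^p\geq\sigma_j^p+p\,\sigma_j^{p-1}(c\,d_j^2-C\,d_{j-1}),\qquad j\leq l.$$
For $1\leq j\leq l-1$, the arithmetic-geometric mean inequality and ii) give
$$C\sigma_{j+1}^{p-1}d_j\leq c\,\sigma_j^{p-1}d_j^2+\frac{C^2}{4c}\Big(\frac{\sigma_{j+1}^2}{\sigma_j}\Big)^{p-1}\leq c\,\sigma_j^{p-1}d_j^2+\frac{C^2}{4c}\,\sigma_r^{p-1}.$$
We add these estimates and use $\|R_p\|_p\leq\|\Rs\|_p$, to get
$$s_{l+1}(R_p)^p+cp\,\sigma_l^{p-1}d_l^2\leq q\,\sigma_r^p+\frac{C^2qp}{4c}\,\sigma_r^{p-1}.$$
It follows that $s_{l+1}(R_\infty)\leq\sigma_r$. Since $\sigma_l>\sigma_r$, it also follows that $d_l(R_\infty)=0$, so $\sigma_1,\dots,\sigma_l$ are singular values of $R_\infty$. This proves the claim.

If $r=q$, Lemma \ref{equality} gives $R_\infty=\Rs$. If $r=q-1$, the matrices are square, and in suitable bases $\Rs=\Sigma_{q-1}\oplus\sigma_q$ and $R_\infty=\Sigma_{q-1}\oplus z$ with $z\in\F$. If $z\neq\sigma_q$, the line through these two residuals contains $\Sigma_{q-1}\oplus0$. This contradicts the minimality of $\Rs$, because $\sigma_q>0$. So i) holds.

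\bigskip
\noi\textit{Step 3.} Suppose that $\sigma_{j+1}^2>\sigma_j\sigma_r$ for some $j\leq r-2$. After scaling,
$$\sigma_j=1,\qquad\sigma_{j+1}=a,\qquad\sigma_r=b,\qquad b<a^2\leq1 .$$
We choose a matrix $Z_0$ of size $(m-r+1)\times(n-r+1)$ with singular values $\sigma_r,\dots,\sigma_q$. If $m>n$, it is the column $be_2$, and if $m<n$, it is the row $be_2^*$. If $m=n$, it is the scalar $0$ when $\sigma_q=0$, and $bE_{21}+\sigma_qE_{12}$ when $\sigma_q>0$. Let $D$ be the diagonal matrix formed by the remaining $r-3$ numbers $\sigma_i$. Take as residuals
$$T(t,z)\oplus(a-2t)\oplus D,\qquad T(t,z)=\begin{bmatrix}1&te_1^*\\te_1&Z_0+zE_{11}\end{bmatrix},\qquad t,z\in\F .$$
A fixed direct summand affects neither the lexicographic comparisons nor the Schatten minimizers, so we discard $D$. We have $\|T(t,z)\|>1$ for $t\neq0$, and $\|Z_0+zE_{11}\|>b$ for $z\neq0$. Hence the strict residual corresponds to $t=z=0$, and it has the prescribed singular values.

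The parameters $(t_p,z_p)$ of $R_p$ are real. Suppose that they tend to $(0,0)$, and fix $\beta$ with $b<\beta<a^2$. Put $T=T(t_p,z_p)$, $Z=Z_0+z_pE_{11}$ and $\mu=\|T\|$. Comparison with $t=z=0$ gives $1\leq\mu^p\leq4$. For large $p$ we have $s_2(T)<\beta$, so
$$\Gamma_p(T)=\mu^{p-1}vw^*+O(\beta^p).$$
Here $v=(v_0,v')$ and $w=(w_0,w')$ are real unit singular vectors for $\mu$, chosen so that $v_0,w_0\to1$. They satisfy
$$\mu v'-Zw'=t_pw_0e_1,\qquad\mu w'-Z^*v'=t_pv_0e_1 .$$
As $\|Z_0\|<1$, we find that $v'=t_p(\xi+o(1))$ and $w'=t_p(\zeta+o(1))$, where
$$\xi=(I-Z_0Z_0^*)^{-1}(e_1+Z_0e_1),\qquad\zeta=(I-Z_0^*Z_0)^{-1}(e_1+Z_0^*e_1).$$
The matrices $Z_0Z_0^*$ and $Z_0^*Z_0$ are diagonal, and the $(1,1)$ entry of $Z_0$ is zero. Therefore $\xi_1,\zeta_1\geq1$.

The derivatives of the $p$-th power of the norm with respect to $z$ and $t$ vanish at $(t_p,z_p)$. This gives, respectively,
$$\mu^{p-1}v_1'w_1'=O(\beta^p),\qquad 2(a-2t_p)^{p-1}=\mu^{p-1}(v_0w_1'+v_1'w_0)+O(\beta^p).$$
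By the first equation, $t_p=O(\beta^{p/2})$. By the second, $(a-2t_p)^{p-1}=O(\beta^{p/2})$. Taking $p$-th roots we get $a^2\leq\beta$, a contradiction. Hence \eqref{Z} fails.

\subsection{Proof of Theorem \ref{limit}}

By Theorem \ref{exist} and Remark \ref{face}, $R_\infty=I_k\oplus Z_\infty$ with $Z_\infty\in\cZ$. Put $t=1/p$ and
$$\Delta_p=2p\big(\|R_p\|_p^p-\tr e^L\big)+2\tr(e^LL^2).$$
We first derive an expansion, and then use it to bound $\Delta_p$ from above and from below.

\bigskip
\noi\textit{Step 1.} For $X\in\cM_{n-k,k}$, define
\begin{align*}
Q(Z,M,X)&=M_{11}^*M_{11}+(M_{21}+ZX)^*(M_{21}+ZX)+2\re(M_{12}X)-X^*X\\
&=M_{11}^*M_{11}+M_{21}^*M_{21}+2\re(NX)-X^*(I-Z^*Z)X .
\end{align*}
Completing the square in the second expression, we see that
\begin{equation}\label{sup}
\mathcal E(Z,M)=\sup_X\,\tr\big(e^LQ(Z,M,X)\big),\qquad Z\in\cZ .
\end{equation}
The first expression then shows that $\mathcal E$ is jointly convex. Hence $\psi$ is convex.

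Consider a matrix $R$ and an isometry $J$ of the form
$$R=\begin{bmatrix}I+tM_{11}&tM_{12}\\tM_{21}&Z\end{bmatrix},\qquad J=\begin{bmatrix}I\\tX\end{bmatrix}(I+t^2X^*X)^{-1/2}.$$
Suppose that $\|Z\|\leq2$, that $M_{11},M_{12},M_{21},X$ have norm at most $\nu$, and that $t\nu$ is small. Multiplying out,
$$J^*R^*RJ=I+2t\re M_{11}+t^2Q(Z,M,X)+O(t^3\nu^3).$$
Let $\Lambda=\frac p2\log(J^*R^*RJ)$. Then
\begin{equation}\label{exp}
\begin{gathered}
\|R\|_p^p\geq\|RJ\|_p^p=\tr e^\Lambda,\\
\Lambda=\re M_{11}+\tfrac t2\big(Q(Z,M,X)-2(\re M_{11})^2\big)+O(t^2\nu^3).
\end{gathered}
\end{equation}

\bigskip
\noi\textit{Step 2.} We show that
\begin{equation}\label{upper}
\limsup_{p\to\infty}\Delta_p\leq\inf_{\cZ}\psi<\infty .
\end{equation}
Fix $M\in\cS$ with $\re M_{11}=L$, and $Z\in\cZ$ with $\|Z\|<1$. Consider the residual $R=(I_k\oplus Z)+tM$. The $k$ largest eigenvalues of $R^*R$ are separated from the others, so their spectral subspace depends smoothly on $t$ near $0$. It is thus the range of an isometry $J$ as above, with $X=X_t$ bounded. The other singular values contribute an exponentially small amount to $\|R\|_p^p$. By \eqref{exp},
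$$\|R_p\|_p^p\leq\|R\|_p^p=\tr e^L+\tfrac t2\tr\big(e^L(Q(Z,M,X_t)-2L^2)\big)+O(t^2).$$
So $\limsup\Delta_p\leq\mathcal E(Z,M)<\infty$ by \eqref{sup}. If $\|Z\|=1$, we apply this to $(1-\varepsilon)Z+\varepsilon Z_0$, use the convexity of $\mathcal E$, and let $\varepsilon\to0$. This proves \eqref{upper}.

\bigskip
\noi\textit{Step 3.} Put $M^{(p)}=p(R_p-R_\infty)\in\cS$ and $L_p=\re M^{(p)}_{11}\in\cL$. Then $R_p$ has the form considered in Step 1, with lower right block $Z_p\to Z_\infty$. Let $\nu_p$ be the maximum of $1$ and the norms of $M^{(p)}_{11},M^{(p)}_{12},M^{(p)}_{21}$. Note that $t\nu_p\to0$. By \eqref{bound}, $I+tL_p\leq q^tI$. So $L_p$ is bounded above, and by regularity it is bounded.

Convexity gives $\tr e^\Lambda\geq\tr e^L+\tr(e^L(\Lambda-L))$, and $\tr(e^L(L_p-L))=0$ by \eqref{orth}. Hence \eqref{exp} yields, for $\|X\|=O(\nu_p)$,
\begin{equation}\label{lower}
\Delta_p\geq\tr\big(e^LQ(Z_p,M^{(p)},X)\big)+2\tr\big(e^L(L^2-L_p^2)\big)-o(\nu_p^2).
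\end{equation}
For all $Z$ and $M$ we have
$$Q(Z,M,0)=M_{11}^*M_{11}+M_{21}^*M_{21},\qquad Q(Z,M,M_{12}^*)\geq M_{12}M_{12}^* .$$
Since $e^L$ is positive definite, these two choices of $X$ in \eqref{lower}, together with \eqref{upper}, give $\nu_p^2\leq O(1)+o(\nu_p^2)$. So $\nu_p$ is bounded.

Along some sequence $p\to\infty$, the three blocks of $M^{(p)}$ converge. Their limits are the corresponding blocks of some $M\in\cS$, because a linear image of $\cS$ is closed. By \eqref{exp} and \eqref{upper}, $\tr e^{\re M_{11}}\leq\tr e^L$, and thus $\re M_{11}=L$. Now fix $X$, pass to the limit in \eqref{lower}, and take the supremum over $X$. We obtain
$$\psi(Z_\infty)\leq\mathcal E(Z_\infty,M)\leq\limsup_{p\to\infty}\Delta_p\leq\inf_\cZ\psi ,$$
as required.

\subsection{Proof of Theorem \ref{pos}}

The case $n\leq2$ is in Theorem \ref{exist}. Compression to a corner preserves positivity and does not increase singular values. So a counterexample $A$ for $n=3$ gives the counterexample $A\oplus0$ for every larger $n$. For the matrices in the statement,
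$$A-P_0=T\oplus0,\qquad T=-I+iC,\qquad C=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad T^*T=3I .$$
We check that $T\oplus0$ is the strict residual. Then we assume that $R_p\to T\oplus0$, and derive a contradiction from the first order conditions.

\bigskip
\noi\textit{Step 1.} Every residual has the form $R=H+i(C\oplus0)$, where $H$ is Hermitian and $\langle He_1,e_1\rangle\leq-1$. Therefore
$$\|Re_1\|^2+\|R^*e_1\|^2=2\|He_1\|^2+4\geq6 .$$
If $\|R\|\leq\sqrt3$, then $He_1=-e_1$ and $R^*Re_1=RR^*e_1=3e_1$. Thus $e_1$ and $R^*e_1=(-1-i)e_1-ie_2$ are independent eigenvectors of $R^*R$ for the eigenvalue $3$. It follows that $s(T\oplus0)=(\sqrt3,\sqrt3,0)$ is lexicographically least, and $\Rs=T\oplus0$.

\bigskip
\noi\textit{Step 2.} Suppose that $P_p=A-R_p$ tends to $P_0$. For $p\geq4$, put
$$W_p=\big(R_p^*R_p/\|R_p\|^2\big)^{(p-2)/2},\qquad G_p=R_pW_p,\qquad Y_p=-\re G_p .$$
The matrix $G_p$ is a positive multiple of $\Gamma_p(R_p)$. The first order conditions on the cone are
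$$Y_p\geq0,\qquad P_pY_p=0 .$$
Since $\|W_p\|=1$, we may restrict $p$ to a sequence along which $W_p$ converges. As $R_p\to T\oplus0$, the limit is $W\oplus0$, with $W\geq0$ and $\|W\|=1$. The kernel of $P_0$ is spanned by $e_1$, so $-\re(TW)=\eta E_{11}$ for some $\eta\geq0$.

Let $\alpha,\delta$ be the diagonal entries of $W$, and let $\zeta$ be its $(1,2)$ entry. The $(2,2)$ and $(1,2)$ entries of the last equation read $\im\zeta=-\delta$ and $2(-1+i)\zeta=i(\alpha-\delta)$. Hence
\begin{equation}\label{W}
W=\delta\begin{bmatrix}5&1-i\\1+i&1\end{bmatrix},\qquad\eta=6\delta,\qquad\delta>0 .
\end{equation}
In particular $W$ is invertible, so $s_2(G_p)$ stays away from zero for large $p$.

\bigskip
\noi\textit{Step 3.} We write $\approx$ for equality up to an error $O(\theta^p)$ with some $\theta<1$. Choose unit vectors $x_p,x_p'$ with
$$R_px_p=s_3(R_p)x_p',\qquad R_p^*x_p'=s_3(R_p)x_p,\qquad\langle x_p,e_3\rangle\geq0 .$$
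Since $s_3(R_p)\to0$, we have $G_px_p\approx0$. Positivity gives $\|Y_px_p\|^2\leq\|Y_p\|\langle Y_px_p,x_p\rangle\approx0$. Therefore
$$G_p^*x_p=-2Y_px_p-G_px_p\approx0 .$$
The vector $x_p'$ is a left singular vector for the least singular value of $G_p$, and $s_2(G_p)$ stays away from zero. So $x_p\approx\omega_px_p'$ with $|\omega_p|=1$. Consequently,
$$R_px_p\approx\lambda_px_p,\qquad R_p^*x_p\approx\bar\lambda_px_p,\qquad\lambda_p=\bar\omega_ps_3(R_p)\to0 .$$
Subtracting, $(C\oplus0)x_p\approx(\im\lambda_p)x_p$. As $C$ is invertible, this forces $x_p\approx e_3$. We conclude that $Y_pe_3\approx0$, and that the Hermitian matrix $P_p-P_0=\Rs-R_p$ has entries $\approx0$ in the positions $(3,1)$ and $(3,2)$.

Let $y=Y_pe_1$. Then $y_1\to\eta>0$, $y_3\approx0$ and $P_py=0$. The third row of $P_0$ is $(0,1,2)$, so the third coordinate of $P_py=0$ gives $y_2\approx0$. Hence $P_pe_1\approx0=P_0e_1$. Altogether,
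$$R_p\approx R_p':=(T\oplus0)-\diag(0,u_p,u_p'),\qquad u_p,u_p'\in\R .$$

\bigskip
\noi\textit{Step 4.} The matrix $B_p=(R_p')^*R_p'$ is the direct sum of a $2\times2$ block and a scalar, and its $(1,2)$ entry is $iu_p$. A real function of a Hermitian $2\times2$ matrix is a real linear combination of that matrix and the identity. So $g(B_p)$ has a purely imaginary $(1,2)$ entry for every real function $g$.

Take $g(x)=\min\{x/\|R_p\|^2,1\}^{(p-2)/2}$, so that $W_p=g(R_p^*R_p)$. This function has Lipschitz constant $O(p)$ on $[0,\infty)$. A Lipschitz function of Hermitian matrices has the same Lipschitz constant in the Frobenius norm \cite[Lemma VII.5.5]{B97}. Thus $W_p\approx g(B_p)$, and the $(1,2)$ entry of $W$ is purely imaginary. This contradicts \eqref{W}, and the theorem is proved.

\end{document}
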